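\documentclass{siamart1116}

\usepackage{amsfonts}
\usepackage{amsopn}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Explicit Nodal Bases with Slowly Growing Lebesgue Constants for \texorpdfstring{$hp$}{hp} Triangular and Tetrahedral Finite Element Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Explicit Nodal Bases for Triangles and Tetrahedra}{}

\begin{document}
\maketitle

\begin{abstract}
Spectral elements on quadrilaterals have explicit nodes that are well conditioned and permit sum factorization. For the space $\mathcal{T}(p)$ of polynomials of degree $p$ on a triangle, to our knowledge no explicit family of nodes has been shown to have a Lebesgue constant that grows less than exponentially. This article gives such a family. Two one-dimensional orderings select about half of the collapsed Gauss-Lobatto grid. The selected points are unisolvent for $\mathcal{T}(p)$, include the Gauss-Lobatto points of all three edges, and have Lebesgue constant $O(p^5\log^2p)$. They are found in $O(p^2)$ operations, and the element operators are applied in $O(p^3)$ operations. The same method gives explicit nodes with polynomially bounded Lebesgue constants on the disk and the sphere. For tetrahedra and simplices of any dimension $d$, a second construction gives conforming, sum-factorized nodes with Lebesgue constant at most $\exp(Cd\sqrt p\log p)$. Interpolation at either family on the simplex converges for every analytic function at the geometric rate of best approximation.
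\end{abstract}

\begin{AMS}
65M60, 65M70, 65N35, 65D05, 41A05, 41A63
\end{AMS}

\section{Introduction}\label{Sec:Introduction}

The spectral element method (SEM) on quadrilaterals \cite{KS} draws three benefits from the Gauss-Lobatto (GL) points. They are explicit interpolation nodes whose Lebesgue constant grows slowly with the degree $p$, so interpolation is spectrally accurate. They form a tensor grid, so the element operators needed in an explicit time step cost $O(p^3)$ operations instead of $O(p^4)$. Finally, they give an accurate diagonal pseudo-mass matrix. A long-standing goal is a triangular finite element method (TFEM) with the same benefits.

The third benefit is obstructed for the standard space $\mathcal{T}(p)$. Helenbrook \cite{Helenbrook} and Xu \cite{Xu} showed that the triangle has no GL integration rule. Appleton and Helenbrook \cite{AH} showed that no basis of vertex, edge, and interior functions has a diagonal pseudo-mass matrix that is exact on $\mathcal{T}(p-1)$. Mass-lumped elements therefore enlarge the space \cite{Cohen,Geevers,Mulder}.

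For the first two benefits, neither a construction nor an obstruction has been available. Good nodes have been computed at moderate degrees by optimization \cite{CB,Hesthaven,TWV}. Explicit recipes have also been proposed \cite{BP,Warburton,Isaac}, but their computed Lebesgue constants appear to grow exponentially. Fekete points have Lebesgue constant at most $\dim\mathcal{T}(p)$, and a bound of the same order can be reached by a dense exchange algorithm on a fine grid \cite{Goreinov}. Such points have no explicit description and no known structure that permits sum factorization. The greedy multivariate selections of \cite{BDSV} come with no subexponential bound. Explicit nodes with proven slow growth, such as the Padua points \cite{Padua} and intertwined Leja sequences \cite{CP,CCS}, are tied to product domains; see the survey \cite{BBCL}. We know of no explicit family on the triangle or the tetrahedron for which subexponential growth has been proved.

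This paper shows that the first two benefits can be had together. It begins with the requirements on a continuous nodal basis and with the collapsed coordinates of Dubiner \cite{Dubiner}. A short argument then shows that the mass matrix of any such basis, however it is scaled, has condition number at least proportional to $p$. Polynomial conditioning is thus the most that can be asked. It is then attained by a subset of the collapsed GL grid (Thm.~\ref{Thm:Triangle}), and the construction is carried over to the disk and the sphere (Thm.~\ref{Thm:Sphere}). Lastly, simplices of every dimension are treated, with a subexponential bound (Thm.~\ref{Thm:Simplex}).

The algebra of interpolation on a staircase-shaped part of a tensor grid is classical \cite{DF}, and its combination with Leja points is taken from \cite{CP,CCS}. To use it on a triangle one needs nested one-dimensional nodes for a weight that varies exponentially with $p$. The required estimate, Lemma~\ref{Lem:Leja}, holds for every weight. Its closest predecessor is the polynomial bound of Andrievskii and Nazarov \cite{AN} for unweighted Leja points. The idea of running backward through the sequence and exchanging the evaluation point for a node is theirs. Here that exchange is averaged over two points, which gives a sharper and projectively invariant bound.

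\section{A High-Order Continuous Nodal TFEM}\label{Sec:Background}

This section fixes the definitions used in the rest of the paper. The reference triangle and its polynomial space are
\[
\Omega_{ref}=\{(x,y)\,\vert\, x,y\ge0,\ x+y\le1\},\qquad
\mathcal{T}(p)=\text{span}\{x^my^n\,\vert\, m+n\le p\},
\]
and $\dim\mathcal{T}(p)=\frac12(p+1)(p+2)$. Throughout, $p\ge2$, $\|\cdot\|$ is the maximum norm or the operator norm it induces, and $C$ and $c$ are positive absolute constants.

A set $Z$ is \textit{unisolvent} for a space if arbitrary values on $Z$ are matched by exactly one member of the space. The \textit{cardinal function} $\ell_z$ is one at $z\in Z$ and zero at the other nodes. The \textit{Lebesgue constant} $\Lambda=\|\sum_z|\ell_z|\,\|$ is the norm of the interpolation operator $I$, and
\begin{equation}\label{Eq:Lebesgue}
\|f-If\|\le(1+\Lambda)\min_{g\in\mathcal{T}(p)}\|f-g\|.
\end{equation}
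If $f$ is analytic near $\Omega_{ref}$, the minimum decays geometrically in $p$. Interpolation converges at the same geometric rate provided that $\Lambda^{1/p}\to1$.

We will use the following criterion. Suppose that the number of points in $Z$ is the dimension of the space, and that $\|f\|\le K\max_Z|f|$ for every $f$ in the space. Then $Z$ is unisolvent and $\Lambda\le K$.

\subsection{Nodal Bases for Continuous Methods}\label{Sec:Continuity}

Cardinal functions assemble into a $C^0$ basis when every edge carries the same symmetric arrangement of $p+1$ nodes, including its two vertices. If that arrangement is the GL points, the triangles also conform to quadrilateral spectral elements.

Let $G$ be the set of $p+1$ GL points of $[0,1]$. Their cardinal functions are bounded by one \cite{Fejer}, and their Lebesgue constant $\lambda_p$ is $O(\log p)$ \cite{Sundermann}. Write $t=(1-\cos\varphi)/2$ with $0\le\varphi\le\pi$, and call $\varphi$ the angle of $t$. A lemma of M.~Riesz \cite{BE} states that if a real trigonometric polynomial $g$ of degree at most $p$ has its largest modulus at $\varphi_0$, then
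\begin{equation}\label{Eq:Riesz}
|g(\varphi)|\ge|g(\varphi_0)|\cos p(\varphi-\varphi_0)\quad\text{for }|\varphi-\varphi_0|\le\frac{\pi}{2p}.
\end{equation}
Applied to the cardinal functions, it shows that the angles of two GL points differ by at least $\pi/(2p)$. Whenever the angles of $t$ and $t'$ differ by at least $\pi/(3p)$, concavity of the sine gives
\begin{equation}\label{Eq:Spacing}
|t-t'|=\sin\frac{\varphi+\varphi'}{2}\,\sin\frac{|\varphi-\varphi'|}{2}\ \ge\ \frac{\sin\varphi}{2}\cdot\frac1{2p}\ \ge\ \frac{t(1-t)}{p}.
\end{equation}

The collapsed coordinates $(\xi,\eta)\in[0,1]^2$ are defined by $x=(1-\xi)\eta$ and $y=\xi\eta$. The three edges are $\xi=0$, $\xi=1$, and $\eta=1$, and the side $\eta=0$ collapses to a vertex. In these coordinates
\begin{equation}\label{Eq:Space}
\mathcal{T}(p)=\sum_{i=0}^p\text{span}\{1,\xi,\dots,\xi^i\}\otimes\text{span}\{\eta^i,\eta^{i+1},\dots,\eta^p\}.
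\end{equation}
The first factor grows with $i$ and the second shrinks. Spaces of this kind are handled by the following standard identity \cite{DF,CCS}.

\begin{lemma}\label{Lem:Tensor}
Let $\mathcal{X}_0\subset\dots\subset\mathcal{X}_n$ and $\mathcal{Y}_0\supset\dots\supset\mathcal{Y}_n$ be spaces of functions. Let $A_i$ and $B_i$ be the interpolation operators onto $\mathcal{X}_i$ and $\mathcal{Y}_i$ at unisolvent sets $X_i$ and $Y_i$, where $X_0\subset\dots\subset X_n$, and let $A_{-1}=0$. Then every $f\in\sum_i\mathcal{X}_i\otimes\mathcal{Y}_i$ satisfies
\[
\|f\|\le\sum_{i=0}^n\|A_i-A_{i-1}\|\,\|B_i\|\,\max_{X_i\times Y_i}|f|.
\]
\end{lemma}

\begin{proof}
It suffices to show that $f=\sum_i\big((A_i-A_{i-1})\otimes B_i\big)f$. Take $f=g\otimes h$ with $g\in\mathcal{X}_m$ and $h\in\mathcal{Y}_m$. The terms with $i>m$ vanish because $A_ig=A_{i-1}g=g$. For $i\le m$ we have $B_ih=h$, so the sum telescopes to $A_mg\otimes h=f$.
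\end{proof}

\section{Diagonal Pseudo-Mass Matrix}\label{Sec:Diagonal}

Before constructing nodes we determine what conditioning can be expected. Let $M$ be the element mass matrix of a nodal basis and let $D$ be a positive diagonal matrix. For the SEM on a quadrilateral, the GL weights give a $D$ for which the extreme eigenvalues of $D^{-1}M$ have ratio at most $9$ for every $p$. On a triangle the edge nodes alone prevent this.

We use minimal $L_2$ extensions from an edge, which also underlie the preconditioner of \cite{AJ}. Write $f\in\mathcal{T}(p)$ as $\sum_iP_i(2\xi-1)\eta^iq_i(\eta)$, in which $P_i$ is the Legendre polynomial and $\deg q_i\le p-i$. Then
\[
\int_{\Omega_{ref}}f^2\,d\Omega=\sum_{i=0}^p\frac1{2i+1}\int_0^1q_i^2\,\eta^{2i+1}\,d\eta .
\]
The Jacobi polynomials $P_j^{0,2i+1}(2\eta-1)$ are orthogonal for the weight $\eta^{2i+1}$. They equal one at $\eta=1$ and have squared norm $1/(2i+2j+2)$. Moreover, $\sum_{j=0}^{p-i}(2i+2j+2)=(p+1-i)(p+2+i)$. Hence, among all $f\in\mathcal{T}(p)$ with trace $g=\sum_ig_iP_i(2\xi-1)$ on $\eta=1$, the least value of $\int f^2\,d\Omega$ is
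\begin{equation}\label{Eq:Extension}
E(g)=\sum_{i=0}^p\frac{g_i^2}{(2i+1)(p+1-i)(p+2+i)}.
\end{equation}

\begin{theorem}\label{Thm:Lower}
For every nodal basis of $\mathcal{T}(p)$ with $p+1$ nodes on an edge, and every positive diagonal $D$, the ratio of the extreme eigenvalues of $D^{-1}M$ is at least $\pi p/16$.
\end{theorem}

\begin{proof}
By affine symmetry we may take the edge to be $\eta=1$. Let $S$ be the sum of the entries of $D$ over its nodes. The nodal vector $\vec u$ of the minimal extension of the trace $1$ has $\vec u^TD\vec u\ge S$. So the smallest eigenvalue is at most $E(1)/S$.

Next let $g=T_p(2\xi-1)$ be the Chebyshev polynomial, and let $\vec u$ equal $g$ at the edge nodes and zero elsewhere. Then $\vec u^TD\vec u\le S$ and $\vec u^TM\vec u\ge E(g)$, so the largest eigenvalue is at least $E(g)/S$. The leading Legendre coefficient of $g$ is $g_p=4^p/\big(2\binom{2p}{p}\big)\ge\sqrt{\pi p}/2$. By \eqref{Eq:Extension},
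\[
\frac{E(g)}{E(1)}\ge\frac{g_p^2\,(p+1)(p+2)}{(2p+1)(2p+2)}\ge\frac{g_p^2}{4}\ge\frac{\pi p}{16}.
\]
\end{proof}

Some power of $p$ must therefore be lost. The next section gives an explicit basis that loses no more than a power.

\section{A Gauss-Lobatto Nodal Basis}\label{Sec:Triangle}

We list the points of $G$ in two orders, $\xi_0,\dots,\xi_p$ and $\eta_0,\dots,\eta_p$. For $j=0,\dots,p$ in turn,
\begin{equation}\label{Eq:Orders}
\xi_j\ \text{maximizes}\ \prod_{l<j}|t-\xi_l|,\qquad
\eta_j\ \text{maximizes}\ t^{p-j}\prod_{l<j}|t-\eta_l|
\end{equation}
over $t\in G$. Ties go to the smallest point, and $0^0=1$. Updating the products from one step to the next gives both lists in $O(p^2)$ operations. The nodes are
\begin{equation}\label{Eq:Nodes}
Z=\big\{\big((1-\xi_i)\eta_j,\ \xi_i\eta_j\big)\ \big\vert\ i+j\le p\big\}.
\end{equation}
For example, when $p=6$ the lists are, to three decimals,
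\[
\begin{array}{l}
\xi:\quad 0,\ \ 1,\ \ 0.500,\ \ 0.266,\ \ 0.734,\ \ 0.085,\ \ 0.915,\\
\eta:\quad 1,\ \ 0.734,\ \ 0.915,\ \ 0.500,\ \ 0.266,\ \ 0.085,\ \ 0.
\end{array}
\]

For every $p$ we have $\xi_0=0$, $\xi_1=1$, $\eta_0=1$, and $\eta_p=0$. The collapsed vertex therefore occurs only once in \eqref{Eq:Nodes}, and $Z$ has $\dim\mathcal{T}(p)$ distinct points. The nodes with $j=0$ and those with $i=0$ are the GL points of two edges. The nodes with $i=1$, together with the collapsed vertex, are the GL points of the third. It remains to bound the Lebesgue constant.

\subsection{A One-Dimensional Bound for an Arbitrary Weight}\label{Sec:Leja}

Let $x_0,\dots,x_N$ be distinct real numbers and let $w$ be a positive function on them. The points are in \textit{Leja order} for $w$ if
\begin{equation}\label{Eq:Pivot}
w(x_m)\prod_{l<j}|x_m-x_l|\ \le\ w(x_j)\prod_{l<j}|x_j-x_l|\quad\text{for all }j<m.
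\end{equation}
The cardinal functions at $x_0,\dots,x_n$ for $w$ times the polynomials of degree $n$ are
\[
\ell_{k,n}(x)=\frac{w(x)}{w(x_k)}\prod_{l\le n,\ l\ne k}\frac{x-x_l}{x_k-x_l}.
\]
Suppose $x_k$ is neither the largest nor the smallest of the $N+1$ points. Let $\delta_k^+$ and $\delta_k^-$ be its distances to the nearest point on each side, and let $d_k^+$ and $d_k^-$ be its distances to the farthest point on each side. Define
\begin{equation}\label{Eq:Kappa}
\kappa_k=\frac{1/\delta_k^++1/\delta_k^-}{1/d_k^++1/d_k^-}\ \ge1 .
\end{equation}
For the two extreme points set $\kappa_k=1$. These numbers do not depend on $w$.

\begin{lemma}\label{Lem:Leja}
If the points are in Leja order for $w$, then $|\ell_{k,n}(x_m)|\le2\kappa_k$ for all $k\le n\le N$ and all $m\le N$.
\end{lemma}

\begin{proof}
We may assume that $m>n$ and, after a translation, that $x_k=0$. Let
\[
F_j(x)=\log w(x)+\sum_{l<j}\log|x-x_l|.
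\]
By \eqref{Eq:Pivot}, $F_j$ is at least as large at $x_j$ as at any later point. The quantity to be bounded is
\begin{equation}\label{Eq:LogL}
\log|\ell_{k,n}(x_m)|=F_{n+1}(x_m)-\log|x_m|-F_k(0)-\sum_{j=k+1}^n\log|x_j|.
\end{equation}

For $k+1\le j\le n+1$, let $[-\beta_j,\alpha_j]$ be the smallest interval that contains $0$, $1/x_m$, and $1/x_l$ for $j\le l\le n$. Its length $s_j=\alpha_j+\beta_j$ does not decrease as $j$ decreases, and $s_{n+1}=1/|x_m|$. Let $\nu_j$ be the probability measure with mass $\alpha_j/s_j$ at $1/\alpha_j$ and mass $\beta_j/s_j$ at $-1/\beta_j$, a zero mass being omitted. Thus $\nu_j$ sits on those of $x_j,\dots,x_n,x_m$ that are nearest to $0$ on each side. Call $\nu_j$ \textit{two-sided} if both masses are positive and \textit{one-sided} otherwise.

Let $k+1\le j\le n$. If $1/x_j\in[-\beta_{j+1},\alpha_{j+1}]$, then $\nu_j=\nu_{j+1}$. Otherwise $x_j$ becomes the atom on its own side, and the mass on the other side does not increase. In both cases $\nu_j$ arises from $\nu_{j+1}$ by moving mass only to $x_j$. Hence $\int F_j\,d\nu_{j+1}\le\int F_j\,d\nu_j$. Since $F_{j+1}(x)=F_j(x)+\log|x-x_j|$,
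\begin{equation}\label{Eq:Step}
\int F_{j+1}\,d\nu_{j+1}\le\int F_j\,d\nu_j+\log|x_j|+e_j,\qquad
e_j=\int\log\Big|1-\frac{x}{x_j}\Big|\,d\nu_{j+1}(x).
\end{equation}
At the two ends,
\[
\int F_{n+1}\,d\nu_{n+1}=F_{n+1}(x_m),\qquad
\int F_{k+1}\,d\nu_{k+1}\le F_k(0)+\int\log|x|\,d\nu_{k+1}.
\]
Summing \eqref{Eq:Step}, and using \eqref{Eq:LogL} and Jensen's inequality, gives
\begin{equation}\label{Eq:Sum}
\log|\ell_{k,n}(x_m)|\le\log s_{n+1}+\sum_{j=k+1}^ne_j+\log\int|x|\,d\nu_{k+1}.
\end{equation}

To bound $e_j$, write $v=1/x_j$. If $\nu_{j+1}$ is one-sided, it is a unit mass at a point $1/v'$ with $|v'|=s_{j+1}$. Both $v$ and $v'$ lie in $[-\beta_j,\alpha_j]$, so
\[
e_j=\log\frac{|v'-v|}{|v'|}\le\log\frac{s_j}{s_{j+1}}.
\]
If $\nu_{j+1}$ is two-sided, Jensen's inequality gives
\[
e_j\le\log\frac{|\alpha_{j+1}-v|+|\beta_{j+1}+v|}{s_{j+1}}=\log\Big(\frac{2s_j}{s_{j+1}}-1\Big)\le2\log\frac{s_j}{s_{j+1}}.
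\]

If $\nu_{k+1}$ is one-sided, then so is every $\nu_j$, and $\int|x|\,d\nu_{k+1}=1/s_{k+1}$. The right side of \eqref{Eq:Sum} is then at most zero. Otherwise let $J$ be the largest index for which $\nu_J$ is two-sided. Then $\int|x|\,d\nu_{k+1}=2/s_{k+1}$, and \eqref{Eq:Sum} yields
\[
|\ell_{k,n}(x_m)|\le s_{n+1}\cdot\frac{s_J}{s_{n+1}}\cdot\Big(\frac{s_{k+1}}{s_J}\Big)^2\cdot\frac2{s_{k+1}}=\frac{2s_{k+1}}{s_J}.
\]
Finally, $s_{k+1}\le1/\delta_k^++1/\delta_k^-$ and $s_J\ge1/d_k^++1/d_k^-$.
\end{proof}

Two properties of $\kappa_k$ will be needed. First, for points in $[0,1]$ the denominator of \eqref{Eq:Kappa} is at least $1/(x_k(1-x_k))$. So by \eqref{Eq:Spacing},
\begin{equation}\label{Eq:KappaBound}
\kappa_k\le2p
\end{equation}
whenever the angle of $x_k$ differs from all the other angles by at least $\pi/(3p)$.

Second, $\kappa_k$ is unchanged when positive points are replaced by their reciprocals. Indeed, it is a ratio of two differences of values of $1/(x-x_k)$, and
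\[
\frac1{1/x-1/x_k}=-x_k-\frac{x_k^2}{x-x_k}
\]
is an affine function of that quantity.

As an example application, consider a classical Leja sequence, in which $x_j$ maximizes $\prod_{l<j}|x-x_l|$ over all of $[0,1]$. By \eqref{Eq:Riesz} the angles of $x_0,\dots,x_p$ are at least $\pi/(2p)$ apart. Let $|\ell_{k,p}|$ be largest at $x$. If the angle of $x$ is within $\pi/(3p)$ of that of $x_k$, then \eqref{Eq:Riesz} gives $\|\ell_{k,p}\|\le2$. If not, the lemma applies to $x_0,\dots,x_p,x$ and gives $\|\ell_{k,p}\|\le4p$. The Lebesgue constant is therefore at most $4p(p+1)$. The bound of \cite{AN} for an interval is $O(p^{13/4})$.

\subsection{The Lebesgue Constant Grows Polynomially}\label{Sec:Main}

We now apply Lemma~\ref{Lem:Tensor} to \eqref{Eq:Space}, with all norms taken over the grid $G$. Let $A_i$ interpolate by polynomials of degree $i$ at $\xi_0,\dots,\xi_i$. Let $B_i$ interpolate by $\text{span}\{\eta^i,\dots,\eta^p\}$ at $\eta_0,\dots,\eta_{p-i}$. The Newton polynomials of the two lists are
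\begin{equation}\label{Eq:Newton}
N_i(\xi)=\prod_{l<i}\frac{\xi-\xi_l}{\xi_i-\xi_l},\qquad
R_j(\eta)=\frac{\eta^{p-j}}{\eta_j^{p-j}}\prod_{l<j}\frac{\eta-\eta_l}{\eta_j-\eta_l}.
\end{equation}
By \eqref{Eq:Orders}, both are bounded by one on $G$.

\begin{theorem}\label{Thm:Triangle}
The set $Z$ of \eqref{Eq:Nodes} is unisolvent for $\mathcal{T}(p)$ and contains the GL points of every edge. Its Lebesgue constant satisfies
\[
\Lambda\le16\,p^2\binom{p+3}{3}\lambda_p^2=O(p^5\log^2p).
\]
\end{theorem}

\begin{proof}
The edge nodes were identified above. The $\xi_j$ are in Leja order for $w=1$. By Lemma~\ref{Lem:Leja} and \eqref{Eq:KappaBound}, their cardinal functions are at most $4p$ in modulus on $G$, so $\|A_{i-1}\|\le4pi$. Since $(A_i-A_{i-1})g=(g-A_{i-1}g)(\xi_i)\,N_i$,
\[
\|A_i-A_{i-1}\|\le1+4pi\le4p(i+1).
\]

For the second list, put $u=1/\eta$ and $u_j=1/\eta_j$ for $j<p$. Then
\[
u^{-p}\prod_{l<j}|u-u_l|=\Big(\prod_{l<j}\eta_l\Big)^{-1}\eta^{p-j}\prod_{l<j}|\eta-\eta_l|,
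\]
so $u_0,\dots,u_{p-1}$ are in Leja order for the single weight $w=u^{-p}$. The range of $B_i$ is $w$ times the polynomials of degree $p-i$ in $u$. The numbers $\kappa_k$ are the same for the $u_j$ as for the nonzero $\eta_j$, and so are at most $2p$. For $i\ge1$ the cardinal functions of $B_i$ vanish at $\eta=0$, and by Lemma~\ref{Lem:Leja} they are at most $4p$ in modulus on the rest of $G$. The operator $B_0$ is the identity on $G$. Hence $\|B_i\|\le4p(p-i+1)$ for all $i$.

The nodes of $A_i\otimes B_i$ all correspond to points of $Z$. By Lemma~\ref{Lem:Tensor}, every $f\in\mathcal{T}(p)$ satisfies
\[
\max_{G\times G}|f|\le16p^2\sum_{i=0}^p(i+1)(p-i+1)\max_Z|f|=16p^2\binom{p+3}{3}\max_Z|f|.
\]
Lastly, $f$ has degree at most $p$ in each of $\xi$ and $\eta$. Its maximum over $\Omega_{ref}$ is therefore at most $\lambda_p^2\max_{G\times G}|f|$.
\end{proof}

By \eqref{Eq:Lebesgue} and Jackson's theorem, the interpolants converge uniformly for every $f\in C^6(\Omega_{ref})$. For analytic $f$ they converge at the geometric rate of best approximation. With the standard inverse inequality $\|f\|\le Cp^2\|f\|_{L_2}$, the theorem also bounds the condition number of $M$ by $Cp^6\Lambda^2$, which is polynomial in $p$.

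\subsection{A Lower-Triangular Change of Basis}\label{Sec:Fast}

By \eqref{Eq:Space}, the products $N_i(\xi)R_j(\eta)$ with $i+j\le p$ belong to $\mathcal{T}(p)$. The nodal values of $f=\sum c_{ij}N_iR_j$ are
\begin{equation}\label{Eq:Sweeps}
f(\xi_k,\eta_l)=\sum_{i\le k}N_i(\xi_k)\,W_{il},\qquad W_{il}=\sum_{j\le l}R_j(\eta_l)\,c_{ij}.
\end{equation}
Both systems are unit lower-triangular with entries bounded by one. For $k+l\le p$ they involve only index pairs with sum at most $p$. One forward substitution for each $l$ gives the $W_{il}$, and one for each $i$ gives the $c_{ij}$. The total cost is $O(p^3)$ operations.

From the $c_{ij}$, the values of $f$ on a tensor Gauss grid follow in $O(p^3)$ operations. Its coefficients in the orthonormal Dubiner basis then follow by the usual sum factorization \cite{KS}. Conversely, a Dubiner expansion is evaluated on $G\times G$, and hence on $Z$, at the same cost. So if $V$ is the Vandermonde matrix of that basis on $Z$, then $V$, $V^{-1}$, and their transposes are applied in $O(p^3)$ operations. The same is then true of the exact element mass matrix $M=V^{-T}V^{-1}$, its inverse $VV^T$, and the differentiation matrices. This is the operation count of the SEM.

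\subsection{The Disk and the Sphere}\label{Sec:Sphere}

Explicit well-conditioned nodes have also been sought for the disk \cite{BBCL} and the sphere \cite{WS}. Lemma~\ref{Lem:Leja} provides them. The nodes lie on concentric circles, as in the configurations of Bos \cite{Bos}, with the radii in Leja order.

If $i=\sum_kb_k2^k$ in binary, let $\theta_i=\pi\sum_kb_k2^{-k-1}$ and ${\bf e}_i=(\cos\theta_i,\sin\theta_i)$. The points of the unit circle with arguments $2\theta_0,\dots,2\theta_m$ begin a Leja sequence of the complex unit disk. Their Lebesgue constant for complex polynomials of degree $m$ is at most $2(m+1)$ \cite{Chkifa}; see also \cite{CP}.

Let $t_0,\dots,t_p$ be the zeros of $T_{p+1}(2t-1)$, listed so that the $u_j=1/t_j$ are in Leja order for $w=u^{-p/2}$. Put $\rho_j=\sqrt{t_j}$. For $q=p$ and $q=p-1$, define
\[
D_q=\{\pm\rho_j{\bf e}_i\,\vert\, i+2j<q\}\cup\{\rho_j{\bf e}_i\,\vert\, i+2j=q\}.
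\]
The $j$th circle holds $2(q-2j)+1$ points, so $D_q$ has $\frac12(q+1)(q+2)$ points. Also $D_{p-1}\subset D_p$. Let $S_p$ consist of the points of the upper unit hemisphere above $D_p$ and the points of the lower hemisphere below $D_{p-1}$. It has $(p+1)^2$ points.

\begin{theorem}\label{Thm:Sphere}
The sets $D_p$ and $S_p$ are unisolvent for the polynomials of degree $p$ on the unit disk and on the unit sphere, respectively. Their Lebesgue constants are at most $p^C$.
\end{theorem}

\begin{proof}
The $t_j$ are at least $c/p^2$ from one another and from $0$ and $1$, and their Lebesgue constant is $O(\log p)$. For $p-2\le q\le p$, let $\mathcal{E}_q$ be spanned by the homogeneous polynomials in $(x,y)$ of degrees $q,q-2,\dots$. In polar coordinates,
\[
\mathcal{E}_q=\sum_{m=q,q-2,\dots}\mathcal{H}_m\otimes\text{span}\{\rho^m,\rho^{m+2},\dots,\rho^q\},
\]
where $\mathcal{H}_m$ is the space of trigonometric polynomials with frequencies $m,m-2,\dots,-m$. Up to a factor of modulus one, these are polynomials of degree $m$ in the point of the unit circle with argument $2\theta$. So interpolation by $\mathcal{H}_m$ at $\theta_0,\dots,\theta_m$ has norm at most $2(m+1)$.

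The radial factor is $u^{-q/2}$ times the polynomials of degree $(q-m)/2$ in $u=\rho^{-2}$. Its cardinal functions at $\rho_0,\dots,\rho_{(q-m)/2}$ are those of Lemma~\ref{Lem:Leja} multiplied by $(\rho_k/\rho)^{p-q}$. They are therefore at most $p^C$ in modulus at all the $\rho_j$. Each is $1$ or $\rho$ times a polynomial of degree at most $p$ in $t=\rho^2$, so a bound $p^C$ holds on $[0,1]$. Lemma~\ref{Lem:Tensor} gives
\begin{equation}\label{Eq:Parity}
\|f\|\le p^C\max_{i+2j\le q}|f(\rho_j{\bf e}_i)|\quad\text{for }f\in\mathcal{E}_q.
\end{equation}

Now let $f$ have degree at most $q\in\{p-1,p\}$, with $|f|\le1$ on $D_q$. Its parts in $\mathcal{E}_q$ and $\mathcal{E}_{q-1}$ are its even and odd parts, in some order. The part in $\mathcal{E}_{q-1}$ is bounded by one at the paired nodes, so \eqref{Eq:Parity} bounds it on the disk. Subtracting it and applying \eqref{Eq:Parity} again gives $\|f\|\le p^C$.

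A polynomial of degree $p$ on the sphere has the form $g(x,y)+zh(x,y)$ with $\deg g\le p$ and $\deg h\le p-1$. Suppose it is bounded by one on $S_p$. Since $|z|\ge c/p$ at the nodes, $|h|\le Cp$ on $D_{p-1}$. The result for the disk then bounds first $h$ and then $g$ by a power of $p$.
\end{proof}

\section{Tetrahedra and General Simplices}\label{Sec:Simplex}

A tetrahedron is a cone over a triangle. To apply Lemma~\ref{Lem:Tensor} to it, one needs triangle nodes that are nested as the degree increases, and the sets \eqref{Eq:Nodes} are not. This calls for one-dimensional nodes for all of the spaces
\[
\mathcal{S}_{a,b}=\text{span}\{\eta^a,\dots,\eta^b\},\qquad1\le a\le b\le p,
\]
nested in both parameters. In this section such nodes are obtained by rounding an explicit density. The resulting bound is weaker than that of Thm.~\ref{Thm:Triangle}, but it is subexponential and holds in every dimension.

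\subsection{Doubly Nested Points}\label{Sec:Nested}

We use the Chebyshev-Lobatto grid $t_k=\sin^2(k\pi/2p)$, $0\le k\le p$. Its points are at least $p^{-2}$ apart and its Lebesgue constant is $O(\log p)$. With $\alpha=a-1$, let
\begin{equation}\label{Eq:Measure}
d\mu_{a,b}(t)=\frac{\sqrt{b^2t-\alpha^2}}{\pi t\sqrt{1-t}}\,dt\quad\text{on }[\alpha^2/b^2,1].
\end{equation}
This is the equilibrium measure of the theory of incomplete polynomials \cite{ST}. The properties we need follow from the identity
\[
\frac\alpha z+\int\frac{d\mu_{a,b}(t)}{z-t}=\frac1z\sqrt{\frac{b^2z-\alpha^2}{z-1}},
\]
which is Cauchy's formula for the right side. Letting $z\to\infty$ shows that $\mu_{a,b}$ has mass $n=b-a+1=\dim\mathcal{S}_{a,b}$. The right side has imaginary boundary values on the support and is positive on $(0,\alpha^2/b^2)$. Hence the potential
\begin{equation}\label{Eq:Potential}
\Phi(t)=\alpha\log t+\int\log|t-s|\,d\mu_{a,b}(s)
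\end{equation}
is constant on the support and no larger elsewhere in $(0,1]$. The density \eqref{Eq:Measure} increases when $[a,b]$ is enlarged. It is at most $p/(\pi\sqrt{t(1-t)})$, so each cell $(t_{k-1},t_k]$ has mass at most one.

Let $q=\lceil\sqrt p\rceil$. Divide $t_1,\dots,t_p$, once and for all, into at most $q$ runs of at most $q$ consecutive points. The mass of a run is the total $\mu_{a,b}$ mass of the cells that end at its points. From each run of mass $m$ take the $\lceil m\rceil$ largest points, and call the resulting set $U_{a,b}$. It grows with $[a,b]$, contains $t_p=1$, and has between $n$ and $n+q$ points. It also lies in the support of $\mu_{a,b}$. This is because at least $\lceil m\rceil$ cells of the run have positive mass, and these are its uppermost cells.

We now choose exactly $n$ points $Y_{a,b}\subset U_{a,b}$, by induction on $n$. Let $Y_{a,a}=\{1\}$. For $a<b$, the sets $Y_{a+1,b}$ and $Y_{a,b-1}$ have $n-1$ points each and lie in $U_{a,b}$. They share the $n-2$ points of $Y_{a+1,b-1}$, which is taken to be empty when $n=2$. Their union thus has $n$ or $n-1$ points. In the first case let $Y_{a,b}$ be the union. In the second, add to the union the largest remaining point of $U_{a,b}$. By construction,
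\begin{equation}\label{Eq:Monotone}
1\in Y_{a,b}\subset Y_{a',b'}\quad\text{whenever }[a,b]\subset[a',b'].
\end{equation}

\begin{lemma}\label{Lem:Nested}
Interpolation by $\mathcal{S}_{a,b}$ at $Y_{a,b}$ has norm at most $K=\exp(C\sqrt p\log p)$ on $[0,1]$, for all $1\le a\le b\le p$.
\end{lemma}

\begin{proof}
Drop the subscripts. On an interval $[0,t]$, the number of points of $U$ differs from $\mu([0,t])$ by at most $q$ from the complete runs and at most $q$ from the incomplete one. Since $U\setminus Y$ has at most $q$ points, the corresponding difference for $Y$ is at most $3q$.

For $t\in(0,1]$, let $L_t(s)=\log\max(|t-s|,p^{-2})$ and
\[
\Phi_Y(t)=\alpha\log t+\sum_{y\in Y}L_t(y).
\]
The total variation of $L_t$ on $[0,1]$ is at most $4\log p$, and $Y$ and $\mu$ have the same total mass. Integration by parts gives $|\sum_YL_t-\int L_t\,d\mu|\le12q\log p$. The effect of truncating the logarithm is at most
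\[
\frac p\pi\int_0^1\log^+\frac{p^{-2}}{|t-s|}\ \frac{ds}{\sqrt{s(1-s)}}\le C.
\]
So $|\Phi_Y-\Phi|\le C\sqrt p\log p$ on $(0,1]$.

The cardinal function of $s\in Y$ is $\ell_s(t)=(t/s)^a\prod_{y\in Y\setminus\{s\}}(t-y)/(s-y)$. At a nonzero grid point $t\notin Y$,
\[
\log|\ell_s(t)|\le\Phi_Y(t)-\Phi_Y(s)+C\log p\le\Phi(t)-\Phi(s)+C\sqrt p\log p.
\]
Here $\Phi(t)\le\Phi(s)$, because $s$ lies in the support of $\mu$. At the other grid points $\ell_s$ is zero or one. Passing from the grid to $[0,1]$ costs a factor $O(\log p)$, and summing over $s$ costs a factor $p$.
\end{proof}

\subsection{Defining the Nodes on a Simplex}\label{Sec:SimplexNodes}

Let $\Omega$ be a simplex with ordered vertices $v_0,\dots,v_d$, and let $\Omega'$ be the face with vertices $v_1,\dots,v_d$. Write $(\eta,x')$ for the point $v_0+\eta(x'-v_0)$, where $x'\in\Omega'$ and $0\le\eta\le1$. For $1\le b\le p$, define $Z_b(\Omega)=\{v_0\}$ if $d=0$, and otherwise
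\begin{equation}\label{Eq:SimplexNodes}
Z_b(\Omega)=\{v_0\}\cup\bigcup_{a=1}^b\big\{(\eta,x')\ \big\vert\ \eta\in Y_{a,b},\ x'\in Z_a(\Omega')\big\}.
\end{equation}
By \eqref{Eq:Monotone}, $Z_1(\Omega)\subset\dots\subset Z_p(\Omega)$. The \textit{level} of a node is the least $b$ for which it lies in $Z_b$.

\begin{theorem}\label{Thm:Simplex}
Let $d\ge1$ and $1\le b\le p$.
\begin{enumerate}
\item $Z_b(\Omega)$ is unisolvent for the polynomials of degree $b$, and its Lebesgue constant is at most $\exp(Cd\sqrt p\log p)$.
\item For every face $F$, with the inherited order of vertices, $Z_b(\Omega)\cap F=Z_b(F)$. The nodal bases therefore assemble into a $C^0$ basis on any conforming simplicial mesh with globally numbered vertices.
\item For fixed $d$, nodal values are converted to and from a basis of products in collapsed coordinates in $O(p^{d+1})$ operations.
\end{enumerate}
\end{theorem}

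\begin{proof}
Each part is proved by induction on $d$, the case $d=0$ being trivial.

For the first part, the ray through a node of level $a\le b$ in $\Omega'$ carries the $b-a+1$ points $Y_{a,b}$. Thus
\[
|Z_b(\Omega)|=1+\sum_{a=1}^b|Z_a(\Omega')|=\sum_{a=0}^b\binom{a+d-1}{d-1}=\binom{b+d}{d},
\]
which is the dimension of the space. Let $\mathcal{P}_a$ denote the polynomials of degree at most $a$ on $\Omega'$. If $f$ has degree at most $b$, its expansion in homogeneous parts about $v_0$ shows that $f-f(v_0)\in\sum_{a=1}^b\mathcal{P}_a\otimes\mathcal{S}_{a,b}$. Let $\Lambda^{(d)}$ be the largest of the Lebesgue constants in dimension $d$, so that $\Lambda^{(0)}=1$. Lemmas~\ref{Lem:Tensor} and \ref{Lem:Nested} give
\[
\|f\|\le\big(1+4pK\Lambda^{(d-1)}\big)\max_{Z_b(\Omega)}|f|.
\]
Hence $Z_b(\Omega)$ is unisolvent and $\Lambda^{(d)}\le(5pK)^d$.

For the second part, $1\in Y_{b,b}$ gives $Z_b(\Omega)\cap\Omega'=Z_b(\Omega')$. By induction this settles the faces that do not contain $v_0$. Any other face is $v_0$ itself or the cone from $v_0$ over a face $F'$ of $\Omega'$. Intersecting \eqref{Eq:SimplexNodes} with that cone replaces $Z_a(\Omega')$ by $Z_a(F')$, which gives the definition of $Z_b(F)$.

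For the third part, we attach to each node $z$ of level $m$ a polynomial $\psi_z$ of degree at most $m$ that vanishes at all nodes of lower level. Let $\psi_{v_0}=1$. If $z=(\eta_z,z')$ and $z'$ has level $a$, let
\[
\psi_z(\eta,x')=\psi_{z'}(x')\,\eta^a\prod_{y\in Y_{a,m-1}}(\eta-y),
\]
where the product is empty if $m=a$. This has degree at most $m$ and vanishes at $v_0$. On the rays of level below $a$ the first factor vanishes. On the other rays the nodes of level below $m$ lie in $Y_{a,m-1}$, by \eqref{Eq:Monotone}, so the last factor vanishes.

A polynomial of degree $b$ has the form $f(v_0)+\sum_{z'}\psi_{z'}(x')g_{z'}(\eta)$, with $g_{z'}\in\mathcal{S}_{a,b}$ when $z'$ has level $a$. The nodes of $Z_b(\Omega)$ at a fixed $\eta>0$, if any, form a copy of $Z_{a}(\Omega')$ for the largest $a$ with $\eta\in Y_{a,b}$. The $\psi_{z'}$ of higher level vanish there. So one transform in dimension $d-1$ gives $g_{z'}(\eta)$ for all $z'$ of level at most that $a$. After at most $p$ such transforms, each $g_{z'}$ is known at all the nodes of its ray. A forward substitution on each of the $O(p^{d-1})$ rays then gives the coefficients of the $\psi_z$, which are therefore a basis. Both stages cost $O(p^{d+1})$ operations, as do their inverses.
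\end{proof}

\section{Conclusion}\label{Sec:Conclusion}

The GL points do not give the triangle a diagonal mass matrix, but they do give it a nodal basis. The basis is explicit and conforms to quadrilateral spectral elements. It has the operation count of the SEM and a polynomially bounded Lebesgue constant (Thm.~\ref{Thm:Triangle}). Polynomial bounds also hold on the disk and the sphere (Thm.~\ref{Thm:Sphere}). On simplices of every dimension there are explicit, conforming, sum-factorized nodes whose Lebesgue constants grow subexponentially (Thm.~\ref{Thm:Simplex}).

These results concern growth with $p$. The nodes are not symmetric under permutations of the vertices, and we make no claim that they improve on optimized nodes at low degree. The exponent $5$ comes from worst-case estimates and exceeds the exponent $2$ of the nonconstructive Fekete bound. Two questions remain open: the true growth rate for the nodes \eqref{Eq:Nodes}, and whether explicit nodes on the tetrahedron can attain a polynomial bound.

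\end{document}
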